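# Infrared bounds and the ground state phase diagram of the mean field superglass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-core bosons on the complete graph, with uniform hopping $t$ and Sherrington-Kirkpatrick interactions of strength $J$. We prove, without replicas, a static approximation or numerical input, that the ground state has an insulating glass phase, a superglass phase and a non-glassy superfluid phase. The condensate appears at a strictly positive hopping $t_s<1.38J$, while the Edwards-Anderson parameter obeys $q\ge 1-5t/(8J)$. The two orders therefore coexist throughout $t_s<t<8J/5$, and a direct transition from the insulator to the non-glassy superfluid is excluded. Coexistence persists at least up to temperature $0.4J$. The main tool is an infrared bound for the eigenmodes of the coupling matrix, which follows from the rotational invariance of the disorder. For the Sherrington-Kirkpatrick model in a transverse field $\Gamma$, it proves ground state glass order for $\Gamma<3\pi J/\sqrt{40}\approx1.490J$, close to the estimated critical field $1.51J$.

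## I. Introduction

Frustrated interactions tend to freeze bosons into an amorphous density pattern, whereas hopping favors a condensate. A phase with both kinds of order is called a superglass. Numerical evidence for it was found on the cubic lattice [1] and on random graphs [2].

Yu and Müller [3] analyzed the fully connected model of Ref. [1] with the replica method. They argued that the pseudogap of the glass protects an insulator even at $T=0$. From numerical data for Parisi's solution they located its linear instability at $t\approx1.00J$, and they assumed that no first order transition intervenes. A static approximation placed the end of glassy order at $t=2J$. Using Monte Carlo data for a related model, they concluded that the superglass extends at least to $J/t=0.76$, that is, to $t\approx1.32J$.

We know of no proof of this phase diagram. Rigorous work has concentrated on the Sherrington-Kirkpatrick (SK) model in a transverse field $\Gamma$, whose free energy exists [4] and has a variational expression [5]. Leschke, Manai, Ruder and Warzel [6] proved glass order at low temperature for $\Gamma<0.328J$. Manai and Warzel proved its absence for $\Gamma>4J$ [7], and found the critical field $\Gamma=J$ of a modified, self-overlap-corrected model [8]. Perturbative and numerical work on the unmodified model gives $\Gamma_c\approx1.51J$ [9]. The bound of Ref. [6] lies far below the hopping at which a condensate is expected, so it does not establish a superglass.

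Here we prove the existence of all three ground state phases, and we extend the range of the superglass to $t=8J/5$. Glass order is obtained by the method of infrared bounds [10], with reflection positivity replaced by a property of random matrices. The stability of the insulator, also against a first order transition, is obtained by turning the classical pseudogap argument [11] into an operator inequality.

Section II defines the model, and Sec. III derives the infrared bound and the sum rules. Section IV establishes the ground state phase diagram. Section V treats positive temperatures and the transverse field model, and Sec. VI discusses what remains open. Two estimates on local fields are proved in the Appendix.

## II. Model

We take the interaction strength as the unit of energy, and from now on $J$ denotes the coupling matrix. In terms of Pauli matrices, with $\sigma=(s_1^z,\dots,s_N^z)$ and $s_i^z=2n_i-1$,

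$$
H=-\tfrac12\,\sigma\cdot J\sigma-\varphi\cdot\sigma-\frac tN\sum_{i<j}\left(s_i^xs_j^x+s_i^ys_j^y\right).\tag{1}
$$

The $J_{ij}=J_{ji}$ are independent centered Gaussians, of variance $1/N$ for $i<j$ and $2/N$ for $i=j$. The diagonal only adds a constant to $H$, but it makes the law of $J$ invariant under orthogonal conjugation. As $N\to\infty$ the extreme eigenvalues of $J$ tend to $\pm2$, and the eigenvalue distribution tends to $d\rho=\sqrt{4-\lambda^2}\,d\lambda/2\pi$. We will need

$$
\int\frac{d\rho}{2-\lambda}=1,\qquad \int\frac{d\rho}{\sqrt{2-\lambda}}=\frac8{3\pi},\qquad\int\sqrt{2-\lambda}\,d\rho=\frac{64}{15\pi}.\tag{2}
$$

The model of Refs. [1,3] has $\varphi=0$. To detect the spontaneous breaking of its Ising symmetry we apply a weak random potential $\varphi=hg$, where $g$ is an independent standard Gaussian vector. With $\mathbb E$ the disorder average, the order parameters are

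$$
q=\lim_{h\downarrow0}\lim_{N\to\infty}\frac1N\sum_i\mathbb E\langle s_i^z\rangle^2,\qquad
M^2=\lim_{h\downarrow0}\lim_{N\to\infty}\frac1{N^2}\sum_{i\ne j}\mathbb E\langle s_i^xs_j^x+s_i^ys_j^y\rangle .\tag{3}
$$

We write $q_N$ and $M_N^2$ for the quantities under the limits. Our statements hold along any subsequences for which these limits exist. At $T=0$, the average $\langle\cdot\rangle$ is the limit of the Gibbs average as $T=1/\beta\to0$ at fixed $N$.

Thus $q$ is the Edwards-Anderson parameter and $M^2/4$ is the condensate density. As in Ref. [3], a superglass has $q>0$ and $M>0$.

## III. Free energy, infrared bound and sum rules

### A. Relation to the transverse field model

Let $F=T\log\mathrm{Tr}\,e^{-\beta H}$ be minus the free energy, and minus the ground state energy at $T=0$. It is convex in $(t,\varphi)$ and even in $\varphi$. Let $F^\Gamma$ be the same quantity for

$$
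H^\Gamma=-\tfrac12\,\sigma\cdot J\sigma-\varphi\cdot\sigma-\Gamma X,\qquad X=\sum_is_i^x .\tag{4}
$$

We use the approximating Hamiltonian theorem [12]. If $\kappa>0$ and $\|A\|$, $\|[H_0,A]\|$, $N\|[A,A^\dagger]\|$ are bounded, then the free energy of $H_0-N\kappa AA^\dagger$ equals, up to $o(N)$, the minimum over $a\in\mathbb C$ of the free energy of $H_0-N\kappa(aA^\dagger+\bar aA-|a|^2)$.

Up to a bounded operator, Eq. (1) has this form with $\kappa=t/2$ and $A=N^{-1}\sum_j(s_j^x+is_j^y)$. The row and column sums of $[H_0,A]$ are at most a constant times $\|J\|+|\varphi|/\sqrt N$. As long as this stays bounded we therefore have, uniformly,

$$
F(\varphi)=\max_{0\le\Gamma\le t}\left[F^\Gamma(\varphi)-\frac{N\Gamma^2}{2t}\right]+o(N).\tag{5}
$$

This includes $T=0$, since temperature changes $F$ by at most $NT\log2$.

The limit of $F^\Gamma(0)/N$ exists and is self-averaging [4]. Hence $f(t)=\lim \mathbb EF(0)/N$ exists. It is convex, and $f(t)\ge f(0)$ because the hopping has zero mean in a classical state. The potential $hg$ changes $\mathbb EF/N$ by at most $h$, and $\partial_t\mathbb EF=NM_N^2/2$. Thus $M^2/2$ is a subgradient of $f$ at $t$. Setting $t_s=\sup\{t:f(t)=f(0)\}$, we obtain

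$$
M=0\quad\text{for }0<t<t_s,\qquad M>0\quad\text{for }t>t_s .\tag{6}
$$

### B. Gaussian domination

Consider $H_0-\frac12\sigma\cdot J\sigma-\varphi\cdot\sigma$, where $H_0$ is any fixed Hermitian operator, and write $F(J,\varphi)$ for minus its free energy. Let $B$ be a bounded continuous function and $g'$ a standard Gaussian vector independent of $J$. We claim that

$$
\mathbb EF\big(J,B(J)g'\big)\le\mathbb EF(J,0)+\frac N2\int\frac{B(\lambda)^2}{2-\lambda}\,d\rho+o(N),\tag{7}
$$

with an error that depends on neither $H_0$ nor $T$.

The idea is to absorb the field into the couplings. Put $\varphi=B(J)g'$ and fix a number $b$ larger than the integral in Eq. (7). Since $\varphi\cdot\sigma\le(\varphi\cdot\sigma)^2/(2Nb)+Nb/2$,

$$
F(J,\varphi)\le F(J',0)+\frac{Nb}2,\qquad J'=J+\frac{\varphi\varphi^{\mathsf T}}{Nb}.\tag{8}
$$

For orthogonal $O$, the pairs $(OJO^{\mathsf T},Og')$ and $(J,g')$ have the same law. Hence the law of $J'$ is also orthogonally invariant.

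Let $\Lambda,\Lambda'$ be the diagonal matrices of the decreasingly ordered eigenvalues of $J,J'$, and let $O$ be an independent Haar matrix. Then $J$ and $J'$ have the laws of $O\Lambda O^{\mathsf T}$ and $O\Lambda'O^{\mathsf T}$, respectively. Using the same $O$ in both, and $|\sigma|^2=N$, we get

$$
\mathbb EF(J',0)-\mathbb EF(J,0)\le\frac N2\,\mathbb E\|\Lambda'-\Lambda\|.\tag{9}
$$

It remains to show that $\mathbb E\|\Lambda'-\Lambda\|\to0$. By interlacing, $\lambda_k\le\lambda_k'\le\lambda_{k-1}$ for $k\ge2$. The largest gap in the spectrum of $J$ tends to zero in probability, since $\rho$ has support $[-2,2]$ and there are no outliers.

For the top eigenvalue we use the standard rank one criterion [13]. If $z>\lambda_1$, then $\lambda_1'<z$ exactly when $\varphi\cdot(z-J)^{-1}\varphi<Nb$. For each $z>2$, the law of large numbers gives

$$
\frac1N\,\varphi\cdot(z-J)^{-1}\varphi\to\int\frac{B^2}{z-\lambda}\,d\rho<b .
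$$

Thus $\lambda_1'\to2$, and $\|\Lambda'-\Lambda\|\to0$ in probability. The convergence also holds in the mean, because $\|\Lambda'-\Lambda\|\le|\varphi|^2/(Nb)$ has bounded second moment. Letting $b$ decrease to the integral proves Eq. (7).

### C. Infrared bound

We return to Eq. (1) with $\varphi=hg$, $h>0$ and $T>0$. Let $\chi_{ij}=\partial\langle s_i^z\rangle/\partial\varphi_j$. For a bounded continuous function $A\ge0$, define

$$
\Psi(s)=\mathbb EF\big(J,(h+sA(J))g\big).
$$

This function is convex. Gaussian integration by parts gives $\Psi'(0)=h\,\mathbb E\,\mathrm{tr}[A(J)\chi]$.

Given $J$, and for $s>0$, the field $(h+sA(J))g$ has the same law as $hg+B(J)g'$ with $B^2=2hsA+s^2A^2$. We apply Eq. (7) at fixed $g$, including $-hg\cdot\sigma$ in $H_0$:

$$
s\Psi'(0)\le\Psi(s)-\Psi(0)\le\frac N2\int\frac{2hsA+s^2A^2}{2-\lambda}\,d\rho+o(N).
$$

Dividing by $Nhs$, and letting first $N\to\infty$ and then $s\downarrow0$, yields

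$$
\boxed{\ \limsup_{N\to\infty}\frac1N\,\mathbb E\,\mathrm{tr}[A(J)\chi]\le\int\frac{A(\lambda)}{2-\lambda}\,d\rho\ }\tag{10}
$$

The temperature may depend on $N$ in an arbitrary way.

In this averaged sense, a mode with eigenvalue $\lambda$ has susceptibility at most $1/(2-\lambda)$. That expression is familiar from the critical spherical model [14]. Here it is an upper bound for quantum spins in every phase.

### D. Sum rules

Let $E_a$ and $p_a$ be the energies and Gibbs weights of the eigenstates of $H$. To a real unit vector $u$ we associate the positive measure

$$
d\nu_u(w)=\sum_{a,b}\big|\langle a|u\cdot(\sigma-\langle\sigma\rangle)|b\rangle\big|^2\,\frac{p_b-p_a}{E_a-E_b}\,\delta\!\left(w-\tfrac12|E_a-E_b|\right)dw ,
$$

where the quotient means $\beta p_a$ if $E_a=E_b$. Define the matrices

$$
S_{ij}=\langle s_i^zs_j^z\rangle-\langle s_i^z\rangle\langle s_j^z\rangle,\quad
D_{ij}=\tfrac14\big\langle[s_i^z,[H,s_j^z]]\big\rangle,\quad
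W_{ij}=\tfrac14\mathrm{Re}\big\langle[H,s_i^z]^\dagger[H,s_j^z]\big\rangle .
$$

Expanding in eigenstates gives

$$
\begin{aligned}
u\cdot\chi u&=\int d\nu_u, & u\cdot Su&=\int w\coth(\beta w)\,d\nu_u,\\
u\cdot Du&=\int w^2\,d\nu_u, & u\cdot Wu&=\int w^3\coth(\beta w)\,d\nu_u .
\end{aligned}\tag{11}
$$

Only the hopping contributes to the commutators. For $i\ne j$ one finds $D_{ij}=-(t/N)\langle s_i^xs_j^x+s_i^ys_j^y\rangle$, and $D_{ii}=-\sum_{j\ne i}D_{ij}$. With $\Sigma^\alpha=\sum_{j\ne i}s_j^\alpha$,

$$
[H,s_i^z]=\frac{2it}N\left(s_i^y\Sigma^x-s_i^x\Sigma^y\right),\qquad
\left(s_i^y\Sigma^x-s_i^x\Sigma^y\right)^2=(\Sigma^x)^2+(\Sigma^y)^2-2s_i^z\Sigma^z .
$$

Consequently

$$
\mathbb E\,\mathrm{tr}\,S=N(1-q_N),\qquad\mathbb E\,\mathrm{tr}\,D=NtM_N^2,\qquad\mathbb E\,\mathrm{tr}\,W=Nt^2M_N^2+O(1).\tag{12}
$$

Write $K=\lim_NtM_N^2$, for the moment at fixed $h$. The weight of $D$ is spread evenly over the modes of $J$:

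$$
\frac1N\,\mathbb E\,\mathrm{tr}[A(J)D]\to K\int A\,d\rho\tag{13}
$$

for every bounded continuous $A$. Indeed, the off-diagonal part of $D$ has Frobenius norm at most $2t$, so it contributes $O(\sqrt N)$ to the trace. On the diagonal we have $|D_{ii}|\le2t$, and $\mathbb E|A(J)_{ii}-\int A\,d\rho|\to0$ because the eigenvectors are Haar distributed.

## IV. Phase diagram

In this section $T=0$. For a classical configuration $\sigma$, let

$$
e_i=\sigma_i\Big(\sum_{j\ne i}J_{ij}\sigma_j+\varphi_i\Big),
$$

so that flipping spin $i$ costs $2e_i$. We define the transverse susceptibility of the classical ground state at $\varphi=0$ by

$$
\chi^\perp=\lim_{\eta\downarrow0}\limsup_{N\to\infty}\mathbb E\chi_\eta,\qquad\chi_\eta=\frac1N\sum_i\frac1{e_i+\eta}.
$$

**Theorem.** *At $T=0$ the critical hopping satisfies $0<t_s<1.38$ and $t_s\le1/\chi^\perp$. The ground state is*

1. *an insulating glass, with $M=0$ and $q=1$, for $0<t<t_s$;*
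2. *a superglass, with $M>0$ and $q\ge1-5t/8>0$, for $t_s<t<8/5$;*
3. *a non-glassy superfluid, with $M>0$ and $q=0$, for $t\ge6$.*

The statements about $M$ follow from Eq. (6) and the bounds on $t_s$. We prove the lower bounds on $q$ in Sec. IV A, the bounds on $t_s$ in Secs. IV B and IV C, and the vanishing of $q$ in Sec. IV D.

### A. Glassy order in the presence of a condensate

We first work at $T>0$, for later use. Fix $\kappa>K$ and $z>2$. Let $a(\lambda)=\sqrt{\kappa(z-\lambda)}$ on $[-2,2]$, extended continuously by constants outside this interval.

The arithmetic-geometric mean inequality gives

$$
w^3\coth(\beta w)\ge w^3\ge\tfrac32aw^2-\tfrac12a^3 .
$$

For each eigenvector $u$ of $J$, with eigenvalue $\lambda$, we integrate this against $\nu_u$ with $a=a(\lambda)$. Summing over $u$ and using Eqs. (10)–(13),

$$
tK\ge\frac32K\int a\,d\rho-\frac12\int\frac{a^3}{2-\lambda}\,d\rho .
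$$

Letting $z\downarrow2$ and $\kappa\downarrow K$, we obtain from Eq. (2)

$$
tK\ge\frac{64}{15\pi}K^{3/2},\qquad\text{hence}\qquad\sqrt K\le\frac{15\pi}{64}\,t .\tag{14}
$$

The next step is a mode by mode version of the Falk-Bruch inequality [15]. The function

$$
G(y)=\sqrt y\coth(\beta\sqrt y)=T+2T\sum_{n\ge1}\frac y{y+\pi^2n^2T^2}
$$

is positive, increasing and concave. Therefore

$$
w\coth(\beta w)\le\big[G(a^2)-a^2G'(a^2)\big]+G'(a^2)\,w^2,
$$

and the bracket is nonnegative. Summing over modes as before,

$$
1-\lim_Nq_N\le\int\left[\frac{G(a^2)}{2-\lambda}+G'(a^2)\Big(K-\frac{a^2}{2-\lambda}\Big)\right]d\rho .
$$

The second term is negative, so we drop it. Letting $z\downarrow2$, $\kappa\downarrow K$ and finally $h\downarrow0$ gives

$$
1-q\le\int\frac{G\big(K(2-\lambda)\big)}{2-\lambda}\,d\rho,\qquad K=tM^2 .\tag{15}
$$

For the ground state, choose $T_N\to0$ so fast that $q_N$ and $M_N^2$ are within $o(1)$ of their values at $T=0$. This is allowed in Eq. (10), and the proof of Eq. (14) is unchanged. In the second step we use $w\coth(w/T_N)\le T_N+a/2+w^2/(2a)$, which gives Eq. (15) with $G(y)=\sqrt y$. By Eqs. (2) and (14),

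$$
\boxed{\ 1-q\le\frac8{3\pi}\,M\sqrt t\le\frac58\,t\qquad(T=0)\ }\tag{16}
$$

This proves the bounds on $q$ in parts 1 and 2. It also shows that at least one of the two orders is present at every $t$.

### B. Onset of superfluidity

Here $\varphi=0$. Take a classical ground state $\sigma$, so that all $e_i\ge0$. Tilt it into the product state with

$$
\langle s_i^x\rangle=\delta_i=\frac\delta{e_i+\eta},\qquad\langle s_i^z\rangle=\sigma_i\sqrt{1-\delta_i^2}.
$$

At fixed $\eta$ and small $\delta$, the Ising energy per site rises by at most $\frac12\delta^2\chi_\eta+O\big((1+\|J\|)\delta^4\big)$. The hopping energy per site is $-\frac12t\delta^2\chi_\eta^2+O(1/N)$. Since $\mathbb E\chi_\eta^2\ge(\mathbb E\chi_\eta)^2$, we get $f(t)>f(0)$ whenever $t\chi^\perp>1$. Thus the instability criterion of Ref. [3] is a rigorous upper bound, $t_s\le1/\chi^\perp$.

To obtain a bound that needs no knowledge of $\chi^\perp$, we use the trial state

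$$
|\psi\rangle=e^{-i\pi X/8}|\psi_0\rangle,\qquad|\psi_0\rangle=\exp\Big(-i\gamma\sum_{i<j}J_{ij}s_i^zs_j^z\Big)|+\rangle,
$$

where $|+\rangle$ is fully polarized along $x$. This is the depth one state of the quantum approximate optimization algorithm, whose SK energy is known [16]. We repeat the short computation.

The rotation turns $s_i^zs_j^z$ into $\frac12(s_i^z+s_i^y)(s_j^z+s_j^y)$. In $\psi_0$, the expectations of $s_i^zs_j^z$ and $s_i^ys_j^y$ do not depend on $J_{ij}$, while

$$
\langle s_i^ys_j^z\rangle=\sin(2\gamma J_{ij})\prod_{k\ne i,j}\cos(2\gamma J_{ik}),\qquad\langle s_i^x\rangle=\prod_{k\ne i}\cos(2\gamma J_{ik}).
$$

The mean Ising energy per site of $\psi$ thus tends to $-\gamma e^{-2\gamma^2}$, and $\mathbb E\langle X\rangle/N\to e^{-2\gamma^2}$. The hopping energy is at most $t-t\langle X\rangle^2/(2N)$. Choosing $\gamma=1/5$, we find at every temperature

$$
f(t)\ge\gamma e^{-2\gamma^2}+\frac t2e^{-4\gamma^2}\ge0.1846+0.426\,t .\tag{17}
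$$

For the classical model, Guerra's bound [17] with a constant Parisi function $m\in(0,1]$ reads

$$
\beta f(0)\le\frac1m\log\mathbb E(2\cosh\beta Z)^m-\frac{m\beta^2}4,
$$

where $Z$ is a standard Gaussian. For $T\le1$ we take $m=T$. We use $(2\cosh\beta Z)^T\le e^{|Z|}(1+Te^{-2\beta|Z|})$, together with

$$
\mathbb Ee^{|Z|}=2\sqrt e\;\mathbb P(Z\le1)=2.7742\ldots,\qquad\mathbb Ee^{-(2\beta-1)|Z|}\le\frac{\sqrt{2/\pi}}{2\beta-1}.
$$

This gives

$$
f(0)\le0.7704+0.288\,\frac{T^2}{2-T}.\tag{18}
$$

At $T=0$, Eqs. (17) and (18) yield $f(1.38)>0.772>f(0)$. Hence $t_s<1.38$.

### C. Stability of the insulator

In this subsection, the next one and the Appendix we set $J_{ii}=0$. The letters $c$ and $C$ denote positive absolute constants.

Let $U(\sigma)=-\frac12\sigma\cdot J\sigma-\varphi\cdot\sigma$. Fix $\varepsilon_0\in(0,1)$ and put

$$
\varepsilon(\sigma)=\varepsilon_0+\frac{U(\sigma)-\min U}N .
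$$

Let $P(\eta)$ be the fraction of sites with $e_i\le\eta$. In the Appendix we show that, with probability tending to one, every $\varphi$ and every configuration with $\varepsilon\le1$ satisfy

$$
P(\eta)\le C\big(\eta^{9/5}+\varepsilon^{3/5}\big)\quad\text{for }\eta\ge0,\tag{19}
$$

$$
P(-\eta)\le2\varepsilon/\eta\quad\text{for }\eta_0<\eta\le1,\qquad\eta_0=C\varepsilon^{3/10}.\tag{20}
$$

So all low energy configurations have a pseudogap, and few of their spins are unstable.

To apply this to the quantum problem, fix $a>0$ and let $k(e)=\min(1,|e|)^{5/3}$. For $e\ge0$ define

$$
w(e)=\min\big(1,a/k(e)\big),\qquad w(-e)=1/w(e)\le1+k(e)/a,
$$

with $w(0)=1$. Flipping spin $i$ reverses the sign of $e_i$. On two configurations related by this flip, the operator $w(e_i)-s_i^x$ is therefore the positive semidefinite matrix $\begin{pmatrix}w&-1\\-1&1/w\end{pmatrix}$. Hence

$$
X\le\sum_iw(e_i).\tag{21}
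$$

The right side is diagonal, and we bound it configuration by configuration.

Suppose $\varepsilon\le1$. Splitting the integral at $\eta_0$, the unstable spins satisfy

$$
\frac1N\sum_{e_i<0}k(e_i)=\frac53\int_0^1\eta^{2/3}P(-\eta)\,d\eta\le\eta_0^{5/3}P(0)+5\varepsilon\le C\varepsilon .
$$

By Eq. (19), the sites with $e_i\le\varepsilon^{1/3}$ form a fraction at most $C\varepsilon^{3/5}$. For the remaining sites,

$$
\frac1N\sum_{e_i>\varepsilon^{1/3}}\frac1{k(e_i)}\le1+\frac53\int_{\varepsilon^{1/3}}^1\eta^{-8/3}P(\eta)\,d\eta\le1+C\int_0^1\eta^{-13/15}d\eta\le C .
$$

Together these give $N^{-1}\sum_iw(e_i)\le C(\varepsilon/a+\varepsilon^{3/5}+a)$, and $\varepsilon^{3/5}\le\sqrt\varepsilon\le a+\varepsilon/a$. For $\varepsilon>1$ we simply use $w\le1+1/a$. We arrive at the operator inequality

$$
X\le C_*N\left(a+\frac{\varepsilon(\sigma)}a\right)\qquad\text{for all }a>0,\tag{22}
$$

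with an absolute constant $C_*$.

Choosing $a=C_*\Gamma$ gives $H^\Gamma\ge\min U-N(C_*^2\Gamma^2+\varepsilon_0)$, that is,

$$
F^\Gamma(\varphi)-F^0(\varphi)\le N\big(C_*^2\Gamma^2+\varepsilon_0\big)\qquad\text{for all }\Gamma\ge0 .\tag{23}
$$

Since $\varepsilon_0$ is arbitrary, Eq. (5) implies $t_s\ge1/(2C_*^2)>0$.

The constant does not depend on $\varphi$. The insulator therefore survives, in the same range of $t$, in any potential with $|\varphi|^2=O(N)$. This includes random potentials of any strength.

### D. The non-glassy superfluid

We use the following consequence of Theorem 1.1 of Ref. [7]. If the coupling matrix is positive semidefinite with norm at most $d<\Gamma$, then the Hessian of $F^\Gamma(\varphi)$ is at most $1/(\Gamma-d)$, for all $\varphi$ and $T>0$.

With probability tending to one, $\|J\|\le2.02$. Adding $2.02$ times the identity to $J$ only shifts the energy, so we may take $d=4.04$. As $F^\Gamma$ is even in $\varphi$,

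$$
F^\Gamma(\varphi)\le F^\Gamma(0)+|\varphi|^2\qquad\text{for }\Gamma\ge4.8,\tag{24}
$$

and this passes to $T=0$.

We next locate the maximizer in Eq. (5) when $t\ge6$ and $|\varphi|\le0.01\sqrt N$. Since $(J\sigma)_i$ commutes with spin $i$,

$$
\tfrac12s_i^z(J\sigma)_i+\Gamma s_i^x\le\sqrt{\Gamma^2+\tfrac14(J\sigma)_i^2}.
$$

Summing over $i$ and using concavity gives $F^\Gamma(\varphi)\le N(y+0.01)$, where $y=\sqrt{\Gamma^2+1.01^2}$. On the other hand, the state $|+\rangle$ at $\Gamma=t$ shows that the maximum is at least $Nt/2$. Any maximizer thus has $(y-t)^2\le1.01^2+0.02t$, which forces $\Gamma\ge4.8$.

By Eq. (24), $F(\varphi)\le F(0)+|\varphi|^2+o(N)$ uniformly for such $\varphi$. Let $m=\langle\sigma\rangle$ at $\varphi=hg$, with $h$ small, and let $s=0.005$. Convexity and evenness give $F(hg)\ge F(0)$. So, with probability tending to one,

$$
s|m|^2\le F(hg+sm)-F(hg)\le2h^2|g|^2+2s^2|m|^2+o(N).
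$$

Therefore $q_N\le Ch^2+o(1)$, and $q=0$. This completes the proof of the theorem.

## V. Further consequences

### A. The superglass at positive temperature

The right side of Eq. (15) increases with $K$, so we may insert the largest value allowed by Eq. (14). We write $\coth y=1+2/(e^{2y}-1)$. In the second term we bound the semicircle density by $\sqrt{2-\lambda}/\pi$, and that term then contributes at most $\pi T^2/(6\sqrt K)$. The result is

$$
q\ge1-\frac{5t}8-\frac{32\,T^2}{45\,t}.\tag{25}
$$

Combining this with Eqs. (17) and (18), the system is a superglass whenever $T\le1$,

$$
t\ge1.38+0.68\,\frac{T^2}{2-T}\qquad\text{and}\qquad\frac{5t}8+\frac{32\,T^2}{45\,t}<1 .\tag{26}
$$

This region contains, for example, the whole segment $t=1.45$, $0\le T\le0.4$.

### B. The critical transverse field

Equations (10) and (11) also hold for $H^\Gamma$. There $D$ is diagonal, with $D_{ii}=\Gamma\langle s_i^x\rangle$, and $W_{ii}=\Gamma^2$. Section IV A thus applies with $K=\Gamma\lim\mathbb E\langle X\rangle/N$, and with $\Gamma^2$ in place of $tK$. At $T=0$ it gives

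$$
K^{3/2}\le\frac{15\pi}{64}\Gamma^2,\qquad1-q\le\frac8{3\pi}\sqrt K .
$$

Eliminating $K$,

$$
q\ge1-\left(\frac{40\,\Gamma^2}{9\pi^2}\right)^{1/3}.\tag{27}
$$

The ground state of the transverse field SK model therefore has Edwards-Anderson order for all $\Gamma<3\pi/\sqrt{40}=1.490\ldots$

This is within 2% of the estimate $\Gamma_c\approx1.51$ [9]. The earlier rigorous threshold is $0.328$ [6]. That result concerns the mean square overlap at $h=0$, whereas ours uses the symmetry breaking definition (3).

## VI. Discussion

The three ground state phases predicted in Ref. [3] all exist. Whatever the order of the transition at $t_s$, the condensate first appears inside a glass, with $q>0.13$.

Without numerical input, the superglass is established on $(t_s,8/5)$, which contains $[1.38,1.6)$. If one accepts the value $\chi^\perp\approx1.00$ computed in Ref. [3], it covers at least $1.00\lesssim t<1.60$, compared with $1.00\lesssim t\lesssim1.32$ there. The accuracy of Eq. (27) suggests, but does not prove, that the true glass boundary lies much closer to $8/5$ than to the static estimate $t=2$.

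Several questions remain open. We have not shown that the transition at $t_s$ is continuous, or that $t_s=1/\chi^\perp$. Our lower bound on $t_s$ has not been optimized and is proved only at $T=0$. The glass boundary is located only within $8/5\le t\le6$, and the region (26) does not reach the classical freezing temperature $T=1$. Finally, our bounds concern the size of $q$ and do not determine the pattern of replica symmetry breaking.

## Appendix: Local fields of low energy configurations

Let $\ell(\delta)=1+\log(1/\delta)$. With probability tending to one, $J$ has the following two properties.

**(a)** For every set $I$ of $\delta N\ge1$ sites, the principal submatrix satisfies $\|J_I\|\le L(\delta)=C_0\sqrt{\delta\ell(\delta)}$.

**(b)** For all disjoint sets $I_1,I_2$ of at least $\varepsilon_0N/3$ sites each, $\sum_{i\in I_1,j\in I_2}|J_{ij}|\ge|I_1||I_2|/(2\sqrt N)$.

For (a), we have $\mathbb E\|J_I\|\le C\sqrt\delta$. By Gaussian concentration, the mean is exceeded by $4\sqrt{\delta\ell}$ with probability at most $e^{-4N\delta\ell}$. There are at most $e^{N\delta\ell}$ sets of this size, and $N\delta\ell\ge\log N$, so a union bound applies. For (b), we have $\sqrt N\,\mathbb E|J_{ij}|=\sqrt{2/\pi}>1/2$. Each of the at most $4^N$ pairs therefore fails with probability at most $e^{-c\varepsilon_0^2N^2}$.

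From here on $J$ is fixed and $N$ is large. Since $U$ is multilinear, its minimum over $[-1,1]^N$ is attained at a vertex. For $p\in[0,1]^N$ and $v_i=p_i\sigma_i$, the inequality $U(\sigma-2v)\ge\min U$ implies

$$
v\cdot Jv-\sum_ip_ie_i\le N\varepsilon/2 .\tag{A1}
$$

*Proof of Eq. (19).* Let $I=\{i:e_i\le\eta\}$ have $\delta N$ sites. If $\delta<\varepsilon_0$ there is nothing to prove. Otherwise we construct a vector supported on $I$ for which $v\cdot Jv$ is large. The use of a sparse random subset follows an idea from discrepancy theory [18].

Split $I$ into nearly equal halves $I_1,I_2$. Let $r=r_0/\ell(\delta)$, with a small absolute constant $r_0\le1/2$. On $I_2$, let the $p_j$ be independent Bernoulli variables of mean $r$, and denote their average by an overbar. For $i\in I_1$ put

$$
y_i=\sigma_i\sum_{j\in I_2}J_{ij}\sigma_jp_j,\qquad p_i=r\,\mathbf 1(y_i>0).
$$

Outside $I$ put $p_i=0$. The terms of $v\cdot Jv$ that join the two halves sum to $2r\sum_i(y_i)_+$. By (a) and $J_{ii}=0$, the terms within either half have average at least $-r^2L\delta N$. Property (a) also gives $\sum_i|\overline{y_i}|\le rL\delta N$.

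Let $y_i'$ be built from an independent copy $p'$ of the Bernoulli variables. Then

$$
\overline{(y_i)_+}\ge\tfrac12\,\overline{|y_i-\overline{y_i}|}-|\overline{y_i}|\ge\tfrac14\,\overline{|y_i-y_i'|}-|\overline{y_i}| .
$$

Given the set $R=\{j\in I_2:p_j\ne p_j'\}$, the differences $p_j-p_j'$ on $R$ are independent random signs. Khintchine's inequality, the Cauchy-Schwarz inequality and exchangeability give

$$
\overline{|y_i-y_i'|}\ge\frac1{\sqrt2}\,\overline{\Big(\sum_{j\in R}J_{ij}^2\Big)^{1/2}}\ge\frac{\overline{|R|^{1/2}}}{\sqrt2\,|I_2|}\sum_{j\in I_2}|J_{ij}| .
$$

The size $|R|$ is binomial with mean at least $r|I_2|\to\infty$, so $\overline{|R|^{1/2}}\ge\frac12\sqrt{r|I_2|}$. Summing over $i$ and using (b),

$$
\frac{\overline{v\cdot Jv}}N\ge c\,(r\delta)^{3/2}-4r^2\delta L=(r\delta)^{3/2}\big(c-4C_0\sqrt{r_0}\big).
$$

For small enough $r_0$, the average of Eq. (A1) thus yields

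$$
c\,(\delta/\ell)^{3/2}\le\eta\delta+\varepsilon .
$$

If the first term on the right is the larger, then $\delta^{5/9}\le C\delta^{1/2}\ell^{-3/2}\le C\eta$. Otherwise $\delta^{5/3}\le C(\delta/\ell)^{3/2}\le C\varepsilon$. This proves Eq. (19).

*Proof of Eq. (20).* Suppose that $P(-\eta)>2\varepsilon/\eta$ for some $0<\eta\le1$. Among the sites with $e_i\le-\eta$, choose $\delta N$ with $\varepsilon/\eta\le\delta\le2\varepsilon/\eta$. This is possible once $N\ge1/\varepsilon_0$. Let $p$ be the indicator of the chosen set. Equation (A1) and property (a) give

$$
\eta\delta-\delta L(\delta)\le\varepsilon/2\le\eta\delta/2 .
$$

Hence $\eta\le2L(\delta)\le C\delta^{3/7}\le C(\varepsilon/\eta)^{3/7}$, so that $\eta\le C\varepsilon^{3/10}$. This proves Eq. (20).
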